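\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sk}{\mathbf{k}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\vol}{\mathrm{vol}}

\title[The second Severi line in positive characteristics]{The second Severi line and Manetti's conjecture in positive characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

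\begin{document}
\begin{abstract}
Let $X$ be a minimal surface of general type with maximal Albanese dimension in characteristic $p>0$, and let $q=\dim\Alb_X$. Suppose that $K_X^2<\frac92\chi(\sO_X)$ or that $q\ge 96$. For every $p$, including $p=2$, we prove that
$$K_X^2\ge 4\chi(\sO_X)+4(q-2)$$
unless $X$ is a product of two curves one of which has genus two, and we classify the equality case. Thus Manetti's conjecture holds in every characteristic outside a bounded family, and it holds for all surfaces when $p$ is large. We also improve the refined Severi inequality of Gu, Sun and Zhou to
$$\Big(1-\min\Big\{c(X,L),\frac19\Big\}\Big)K_X^2\ge 4\chi(\sO_X),$$
which is optimal for $c(X,L)\le\frac19$.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a minimal surface of general type over an algebraically closed field. Throughout, we assume that the Albanese morphism $a_X:X\to\Alb_X$ is generically finite onto its image, and we put $q=\dim\Alb_X$. The basic restriction on the invariants of $X$ is the following.

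\begin{thm}[Severi inequality and Severi line]\label{thm:severi}
One has $K_X^2\ge4\chi(\sO_X)$. Equality holds exactly when $q=2$ and the canonical model of $X$ is a flat double cover of an Abelian surface.
\end{thm}

In characteristic zero the inequality is due to Pardini \cite{Pa}, and the equality case to Barja--Pardini--Stoppino \cite{BPS16} and Lu--Zuo \cite{LZ}. In positive characteristic they are due to Yuan--Zhang \cite{YZ} and Gu--Sun--Zhou \cite{GSZ} respectively. As equality forces $q=2$, one asks how the bound improves when $q$ grows.

\begin{defn}
We say that $X$ is on the second Severi line if $K_X^2=4\chi(\sO_X)+4(q-2)$.
\end{defn}

\begin{conj}[Manetti {\cite[Conj.~7.5]{Ma}}, stated over $\mathbb C$]\label{conj}
If $q\ge4$, then $K_X^2\ge4\chi(\sO_X)+4(q-3)$, with equality only for the product of two curves of genera $2$ and $q-2$.
\end{conj}

Over $\mathbb C$, Lu and Zuo \cite{LZ} showed that no surface with $K_X^2<\frac92\chi(\sO_X)$ lies below the second Severi line. The conjecture itself was recently proved over $\mathbb C$, but much less is known in positive characteristic.

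\begin{thm}[Du--Ling--L\"u {\cite[Thm.~1.1]{DLL}}, Conti {\cite[Thm.~1.3]{Co}}]\label{thm:known}\leavevmode
\begin{enumerate}
\item Over $\mathbb C$, one has $K_X^2\ge4\chi(\sO_X)+4(q-2)$ unless $X$ is a product of curves of genera $2$ and $q-2$, or the symmetric square of a curve of genus $3$.
\item In characteristic $p>2$ this inequality holds if $K_X^2<\frac92\chi(\sO_X)$.
\end{enumerate}
\end{thm}

The proof of (1) uses the Castelnuovo--de Franchis theorem, Bogomolov's inequality and several classification theorems for complex surfaces. In (2) Conti also describes the equality case. For $p=2$ he needs an additional hypothesis \cite[Thm.~8.4]{Co}, because inseparable double covers obstruct the induction of Lu and Zuo (cf. \cite[Remark~6.4]{GSZ}).

Our main result settles the case $p=2$, and removes the hypothesis $K_X^2<\frac92\chi(\sO_X)$ outside a bounded family.

\begin{thm}\label{thm:main}
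Let $X$ be a minimal surface of general type with maximal Albanese dimension in any characteristic $p>0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $K_X^2<\frac92\chi(\sO_X)$;
\item $X$ has a fibration over a curve of genus at least $2q/3$;
\item $q\ge96$;
\item $K_X^2>3348$.
\end{enumerate}
Then either $X$ is a product of curves of genera $2$ and $q-2$, in which case $K_X^2=4\chi(\sO_X)+4(q-3)$, or
\begin{equation}\label{eq:main}
K_X^2\ge4\chi(\sO_X)+4(q-2).
\end{equation}
Equality holds in \eqref{eq:main} if and only if the canonical model of $X$ is
\begin{enumerate}[(i)]
\item a flat double cover of an Abelian surface, or
\item a flat double cover of $B\times E$ whose fibres over $B$ have arithmetic genus $2$, where $E$ is an elliptic curve and $g(B)=q-1\ge2$.
\end{enumerate}
\end{thm}

Case (a) contains the description of the Severi line in \cite[Thm.~1.5]{GSZ}.

\begin{cor}\label{cor:main}
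Conjecture~\ref{conj} holds in every characteristic if $q\ge96$ or $K_X^2>3348$. Moreover, there is an integer $p_0$ such that Theorem~\ref{thm:known}(1), and hence the whole conjecture, holds in every characteristic $p>p_0$.
\end{cor}

We do not prove the conjecture in full. The surfaces with $q\le95$ and $\frac92\chi(\sO_X)\le K_X^2\le 36(q-2)$ remain open for $p\le p_0$, and our $p_0$ is not effective.

The first step is a sharper refined Severi inequality. Let $L$ be very ample on $\Alb_X$, and write $L_S$ for its pull back to a surface $S$ over $\Alb_X$. Following \cite{GSZ}, put
$$c(X,L):=\min_Y\frac{K_Y\cdot L_Y}{K_X\cdot L_X}.$$
Here $X\dashrightarrow Y$ runs through the finitely many rational double covers through which $a_X$ factors, with $Y$ a minimal model. If there are none, put $c(X,L)=+\infty$. (The definition in \cite{GSZ} has further terms. They are at least $\frac12$ and play no role here.) It is shown in \cite{GSZ} that $K_X^2\ge(4+\min\{c(X,L),\frac13\})\chi(\sO_X)$, and Conti \cite[Thm.~1.2]{Co} obtained a version with $\frac12$ in place of $\frac13$.

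\begin{thm}\label{thm:refined}
In every characteristic $p>0$ we have
$$K_X^2\ge\frac{4}{1-\min\{c(X,L),\frac19\}}\,\chi(\sO_X).$$
\end{thm}

The function $4/(1-c)$ is the asymptotic form of the slope bound of Cornalba and Stoppino \cite{CS} for complex double cover fibrations.

In {\bf Section~\ref{sec:pencils}} we treat fibrations over curves of genus at least two. Over $\mathbb C$ this case follows from Xiao's slope inequality (cf. \cite[Prop.~2.3]{MP}). That inequality can fail when the generic fibre is singular \cite{GSZ2}, so we prove a substitute by Xiao's method \cite{Xi} and Sun's theorem on Frobenius direct images \cite{Su}.

In {\bf Section~\ref{sec:refined}} we prove Theorem~\ref{thm:refined} and case (a). As in \cite{LZ,GSZ,Co}, Pardini's covering trick and the second multiplication map produce a double cover $X\dashrightarrow Y$. The new point is that the line bundle $\sL$ of this cover has $\sL-K_Y$ in the positive cone. This makes induction unnecessary and removes the obstruction in characteristic $2$.

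In {\bf Section~\ref{sec:large}} we bound the Seshadri constant of $K_X$ and deduce that the remaining surfaces with $q\ge 96$ are fibred. The proofs are completed in {\bf Section~\ref{sec:proof}}. The examples of {\bf Section~\ref{sec:ex}} show that \eqref{eq:main} is sharp, and that Theorem~\ref{thm:refined} is sharp for $c(X,L)\le\frac19$. The facts we quote are collected in {\bf Section~\ref{sec:pre}}.

\medskip
{\bf Conventions:}
\begin{enumerate}
\item The ground field $\sk$ is algebraically closed of characteristic $p>0$. Our statements are insensitive to extending $\sk$, so we take it uncountable. The Frobenius morphism is denoted by $\Fr$.
\item We write $A=\Alb_X$ and $\chi=\chi(\sO_X)$. For a smooth surface $S$ we put $\delta(S):=K_S^2-4\chi(\sO_S)$. The variety $\Pic^0(X)$ is taken reduced.
\item A fibration is a morphism $f:S\to B$ onto a smooth projective curve with $f_*\sO_S=\sO_B$. Its geometric generic fibre is integral \cite[Cor.~7.3]{Ba}, but may be singular. Its fibre genus is the arithmetic genus.
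\item A curve on $X$ generates the Abelian subvariety of $A$ spanned by the differences of the images of its points.
\end{enumerate}

\section{Preliminaries}\label{sec:pre}
\subsection{Linear series and vector bundles on curves}
Let $M$ be a line bundle of degree $d$ on an integral Gorenstein curve $C$, with $h^0(M)\ge r\ge1$. Clifford's theorem and the Riemann--Roch formula give
\begin{equation}\label{eq:clifford}
d\ge2r-2\ \text{ if }h^1(M)\ne0,\qquad d\ge r-1+p_a(C)\ \text{ if }h^1(M)=0.
\end{equation}
For a space of sections $V$, let $V^2$ be the span of the products of two of its elements.

\begin{lem}\label{lem:cast}
Let $C\subset\mathbb P^{r-1}$ be a non-degenerate integral curve of degree $d$, and let $V$ be the space of linear forms on $C$. Suppose $V$ contains non-zero elements $s,sw^p,t,tw^p$, where $w\in\sk(C)\setminus\sk$ and $s/t\notin\sk(C)^p$. Then
$$\dim V^2\ge r+\min\{d,2r-3\}.$$
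\end{lem}
\begin{proof}
Suppose all tangent lines of $C$ pass through one point. The projection from this point has zero differential, so $V$ has a hyperplane whose ratios all lie in $\sk(C)^p$. This is impossible, since a hyperplane meets both $\langle s,sw^p\rangle$ and $\langle t,tw^p\rangle$ non-trivially. So $C$ is not strange, and by \cite[\S1]{Ra} its general hyperplane section consists of $d$ points in linearly general position. These impose at least $\min\{d,2r-3\}$ conditions on quadrics. The multiples of the hyperplane give an $r$-dimensional subspace of $V^2$ vanishing on them.
\end{proof}

For a vector bundle $\sW$ on a smooth curve $B$ of genus $b\ge2$, put
$$\bar\mu(\sW):=\lim_{e\to\infty}p^{-e}\mu_{\min}(\Fr^{e*}\sW).$$
It is standard that $\bar\mu(\sW)\ge t$ if and only if the twist of $\sW$ by an $\mathbb R$-divisor of degree $-t$ is nef.

\begin{lem}\label{lem:frob}
We have $\bar\mu(\sW)\ge\mu_{\min}(\sW)-(b-1)$. If $\sW$ is semistable of rank $2$, then $\bar\mu(\sW)\ge\mu(\sW)-\frac12(b-1)$.
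\end{lem}
\begin{proof}
Let $Q$ be the last Harder--Narasimhan quotient of $\Fr^{e*}\sW$. Adjunction gives a non-zero map $\sW\to\Fr^e_*Q$. Frobenius direct images of semistable bundles on $B$ are semistable \cite{Su}, and $\Fr^e_*Q$ has slope $p^{-e}\mu(Q)+(1-p^{-e})(b-1)$. The first claim follows.

For the second we may assume that $\Fr^{e*}\sW$ is unstable, with $e\ge1$ minimal. Let $L_1$ be the destabilizing subbundle and $L_2$ the quotient. By Cartier descent the canonical connection induces a non-zero map $L_1\to L_2\otimes\omega_B$. Hence $\bar\mu(\sW)=p^{-e}\deg L_2\ge\mu(\sW)-p^{-e}(b-1)$.
\end{proof}

\subsection{Surfaces with maximal Albanese dimension}\label{subsec:mad}
A minimal surface $Y$ with maximal Albanese dimension is not uniruled. By the classification of surfaces (cf. \cite{Ba} and \cite[\S2.1]{Co}) it is of one of three types.
\begin{itemize}
\item $Y$ is an Abelian surface.
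\item $Y$ has an elliptic fibration over a curve of genus $q(Y)-1$, with fibre $F$. Moreover $\chi(\sO_Y)=0$ and $K_Y\equiv kF$, where $k>0$ and $k\ge2q(Y)-4$.
\item $Y$ is of general type. Then $\chi(\sO_Y)\ge1$ by \cite{SB}. Noether's inequality $K_Y^2\ge2p_g(Y)-4$ (cf. \cite{Li}) gives $K_Y^2\ge2q(Y)-4$.
\end{itemize}
In all cases $K_Y$ is nef and $\delta(Y)\ge0$, by \cite{YZ} in the last case.

Let $f:X\to B$ be a fibration with $g(B)=b$, and let $\gamma$ be the geometric genus of its geometric generic fibre. This fibre generates a non-zero Abelian subvariety $A'$, which is defined over $\sk$. The map $X\to A/A'$ factors through $B$, and $A'$ maps to zero in the Jacobian of $B$. Therefore
\begin{equation}\label{eq:qb}
1\le\dim A'=q-b\le\gamma.
\end{equation}

\begin{lem}\label{lem:gen}
Let $x\in X$ be very general, and let $G$ be an integral curve through $x$ that does not generate $A$. Then $G$ is smooth at $x$, and is a fibre of a fibration over a curve of positive genus.
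\end{lem}
\begin{proof}
There are countably many Abelian subvarieties $A'\ne A$. Each map $X\to A/A'$ either contracts only finitely many curves, or has as Stein factorization a fibration over a curve of positive genus. Choose $x$ outside these contracted curves, and outside the non-integral fibres and the non-smooth loci of these fibrations.
\end{proof}

\subsection{Invariants of a double cover}
Let $X\dashrightarrow Y$ have degree $2$, with $Y$ minimal of maximal Albanese dimension. The normalisation $\vartheta:X_0\to Y$ of $Y$ in $\sk(X)$ is a flat double cover. Define $\sL$ by $\vartheta_*\sO_{X_0}/\sO_Y=\sL^{-1}$, so that $K_{X_0}=\vartheta^*(K_Y+\sL)$.

By \cite[Lemma~6.1, Prop.~6.2]{GSZ}, the canonical resolution of $X_0$ terminates in every characteristic. Its $i$-th step subtracts from $\sL$ a multiple $r_i\ge1$ of the new exceptional curve. Let $\nu\ge0$ be the number of blow-downs from this resolution to $X$. Then
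\begin{align}
K_X^2&=2(K_Y+\sL)^2-2\sum(r_i-1)^2+\nu,\label{eq:dK}\\
\chi&=2\chi(\sO_Y)+\tfrac12\sL\cdot(\sL+K_Y)-\tfrac12\sum r_i(r_i-1),\label{eq:dchi}\\
\delta(X)&=2\delta(Y)+2K_Y\cdot\sL+2\sum(r_i-1)+\nu.\label{eq:ddelta}
\end{align}

\begin{lem}\label{lem:can}
Suppose $Y$ contains no rational curve. Then $\delta(X)=2\delta(Y)+2K_Y\cdot\sL$ if and only if $X_0$ is the canonical model of $X$.
\end{lem}
\begin{proof}
If the equality holds, then $\nu=0$ and all $r_i=1$. So $X\to X_0$ is a crepant morphism. It contracts every $(-2)$-curve, since $X_0$ has no rational curve. Conversely, the canonical model has the same $K^2$ and $\chi$ as $X$.
\end{proof}

\section{Slope inequalities for irrational pencils}\label{sec:pencils}
Let $f:X\to B$ be a fibration with $b=g(B)\ge2$. Let $F$ be a general fibre, $\bar F$ the geometric generic fibre, and $g\ge2$ the fibre genus. Put $\beta=b-1$.

\begin{thm}\label{thm:pencil}
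We have $\delta(X)\ge4(b-1)$. If $g\ge3$, then $\delta(X)\ge6(b-1)$.
\end{thm}

We need some preparation. Let $\tau$ be the largest $t$ such that $K_X-tF$ is pseudo-effective. For $0\le t\le\tau$, let $K_X-tF=P_t+N_t$ be the Zariski decomposition, and put $d(t):=P_t\cdot F$. The function $d$ is concave, and $0\le d(t)\le d(0)=2g-2$. Moreover (cf. \cite[\S6.2]{LM})
\begin{equation}\label{eq:int}
P_t^2=2\int_t^\tau d(s)\,\mathrm ds,\qquad\text{in particular}\quad K_X^2=2\int_0^\tau d(s)\,\mathrm ds.
\end{equation}

By \eqref{eq:qb}, a general $\eta\in\Pic^0(X)$ is non-trivial on $\bar F$. For every such $\eta$ the bundle $\sV_\eta:=f_*(\omega_X\otimes\eta)$ has rank $g-1$, and $R^1f_*(\omega_X\otimes\eta)$ is torsion. Thus
\begin{equation}\label{eq:degV}
\deg\sV_\eta-(g-1)\beta=\chi(\sV_\eta)\ge\chi>0.
\end{equation}
There are only countably many Harder--Narasimhan types. So on some Zariski dense set $U$ of such $\eta$, the bundles $\sV_\eta$ have the same slopes $\mu_1\ge\dots\ge\mu_{g-1}$, listed with multiplicity. By \eqref{eq:degV} we have $\mu_1>\beta$.

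\begin{lem}\label{lem:d}
\begin{enumerate}
\item We have $\tau\ge\mu_1$.
\item Let $t\ge0$ and $r\ge1$. Suppose that for all $\eta\in U$ there is a subbundle $\sW_\eta\subseteq\sV_\eta$ of rank $r$ with $\bar\mu(\sW_\eta)\ge t$. Then $t\le\tau$ and $d(t)\ge2r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $t<\mu_1$ and $e\gg0$. By Riemann--Roch, $\Fr^{e*}\sV_\eta$ contains a line bundle of degree at least $p^et$. So $K_X-tF$ becomes pseudo-effective on the integral surface $X\times_{B,\Fr^e}B$, which is finite over $X$. Hence $t\le\tau$.

(2) Let $Z_\eta$ be the divisorial part of the zero locus of $f^*\sW_\eta\to\omega_X\otimes\eta$. The induced map to $\omega_X\otimes\eta(-Z_\eta)$ is non-zero on every curve, so $K_X-Z_\eta-tF$ is nef. Hence $t\le\tau$ and $N_t\le Z_\eta$.

Put $D=K_X-\lceil N_t\rceil$. Then $h^0(\bar F,D+\eta)\ge r$ for $\eta\in U$, and so for all $\eta$ by semicontinuity. Choose $\eta$ of large prime order $\ell$ and non-trivial on the normalisation of $\bar F$. It defines an integral \'etale cover $F'\to\bar F$ of degree $\ell$. On $F'$ the pull back of $D$ is special and has at least $\ell r$ independent sections. By \eqref{eq:clifford} we get $\ell D\cdot F\ge2\ell r-2$. Hence $d(t)\ge D\cdot F\ge2r$.
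\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
For $t\ge0$ let $r(t)$ be the number of indices $j$ with $\mu_j\ge t+\beta$. Lemmas~\ref{lem:frob} and \ref{lem:d} give $d(t)\ge2r(t)$. By \eqref{eq:degV} we have $\int_0^\tau r(t)\,\mathrm dt\ge\chi$. So \eqref{eq:int} gives
$$\delta(X)\ge2\int_0^\tau\big(d(t)-2r(t)\big)\,\mathrm dt.$$
The integrand is non-negative, and $r(t)=0$ for $t>\mu_1-\beta$. Let $k$ be the multiplicity of the slope $\mu_1$. We use the concavity of $d$ in each of three cases.

If $k\ge3$, then $d(\mu_1-\beta)\ge6$. The integral over $[\mu_1-\beta,\mu_1]$ is then at least $3\beta$.

If $k=2$, then $d(t)\ge4$ for $t\le\mu_1-\beta/2$ by Lemma~\ref{lem:frob}. The same integral is at least $2\beta+\beta$.

If $k=1$, then $d(t)\ge2$ for $t\le\mu_1$, so the same integral is at least $2\beta$. This settles the case $g=2$. If $g\ge3$, put $t_0=\max\{0,\mu_2-\beta\}\le\mu_1-\beta$. Then $d(t_0)\ge4$, and $r(t)\le1$ for $t>t_0$. The integral over $[t_0,\mu_1]$ is therefore at least
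\[3(\mu_1-t_0)-2(\mu_1-\beta-t_0)\ge3\beta.\qedhere\]
\end{proof}

We next look closer at fibre genus two.

\begin{prop}\label{prop:g2}
Suppose $g=2$ and $\delta(X)\le4(q-2)$. Then either $X\cong B\times F$, or $\delta(X)=4(q-2)$ and $X$ is as in Theorem~\ref{thm:main}(ii).
\end{prop}
\begin{proof}
Put $\mu=\chi+\beta$. Each $\sV_\eta$ is a line bundle of degree at least $\mu$, so $d(t)=2$ on $[0,\mu]$. By \eqref{eq:qb} there are two cases.

\emph{Case $q=b+1$.} Theorem~\ref{thm:pencil} gives $\delta(X)=4\beta=4(q-2)$, that is, $K_X^2=4\mu$. Put $D=K_X-\mu F$. Then $D^2=0$, and $P_\mu^2=0$ by \eqref{eq:int}. So $N_\mu=0$ and $D$ is nef.

For each $\eta$ non-trivial on $\bar F$ there is an effective divisor $D_\eta\sim K_X+\eta-f^*\xi$ with $\deg\xi=\mu$. These divisors cut out uncountably many linear equivalence classes on $\bar F$. So they have uncountably many horizontal components $G$. Each of these satisfies $D\cdot G=0$ and $1\le G\cdot F\le2$.

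Fix $\eta,\eta'$ whose difference is not torsion on $\bar F$. Choose such a component $G$ that contains a very general point and is not contained in $D_\eta+D_{\eta'}$. Then $G$ is disjoint from $D_\eta+D_{\eta'}$. So the non-torsion class $D_\eta-D_{\eta'}\in\Pic^0(X)$ is trivial on $G$, and $G$ does not generate $A$. By Lemma~\ref{lem:gen}, $G$ is a fibre of a fibration $X\to E$ with $g(E)\ge1$.

The morphism $X\to Y:=B\times E$ has degree $G\cdot F$. Since $q=b+1$, the curve $E$ is elliptic. Since $X$ is of general type, the degree is $2$. As $g=2$, the bundle $\sL$ of this cover has degree $1$ on $E$. Hence $2K_Y\cdot\sL=4\beta=\delta(X)$, and Lemma~\ref{lem:can} applies.

\emph{Case $q=b+2$.} By \eqref{eq:qb} the generic fibre is smooth, and its Jacobian is isogenous to a constant Abelian surface. This Jacobian has good reduction everywhere. So $f$ is semistable by \cite[Thm.~2.4]{DM}, and its fibres are of compact type.

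Put $K_f=K_X-f^*K_B$ and $\chi_f=\deg f_*\omega_{X/B}=\chi-\beta$. The relation $10\lambda=\delta_0+2\delta_1$ for stable curves of genus two holds in all characteristics \cite{Ya}. It shows that the fibres have $5\chi_f$ nodes in total. Noether's formula gives $K_f^2=7\chi_f$, and so
\begin{equation}\label{eq:seven}
\delta(X)=4\beta+3\chi_f=4(q-3)+3\chi_f.
\end{equation}
Our hypothesis now forces $\chi_f\in\{0,1\}$.

Suppose $\chi_f=1$. The bundle $R^1f_*\sO_X=(f_*\omega_{X/B})^\vee$ has rank $2$ and negative degree, and it has $h^1(\sO_X)-b\ge2$ independent sections. They all lie in one line subbundle, whose degree is at least $2$ because $b\ge1$. Dually, $f_*\omega_X$ contains a line bundle of degree at least $\chi_f+2+2\beta=\mu+2$. So $\tau\ge\mu+2$, and concavity gives $K_X^2\ge4\mu+4$. This contradicts \eqref{eq:seven}.

Hence $\chi_f=0$ and $f$ is smooth. The coarse moduli space of smooth curves of genus two is affine, so $f$ is an \'etale fibre bundle. Its monodromy on $H^1(F,\mathbb Q_\ell)$ is trivial, and $\mathrm{Aut}(F)$ acts faithfully on this space. Therefore $X\cong B\times F$.
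\end{proof}

\section{A refined Severi inequality}\label{sec:refined}
\subsection{The covering trick}
We combine Xiao's inequality with the second multiplication map, as Lu and Zuo do. In place of a pencil we use the linear systems $|K-iH|$, in the spirit of \cite{YZ,BPS20}.

\begin{prop}\label{prop:quarter}
If $c(X,L)\ge\frac14$, then $K_X^2\ge\frac92\chi$.
\end{prop}
\begin{proof}
Replacing $L$ by a multiple does not change $c(X,L)$. So assume $L=L_0^{\otimes p}$ with $L_0$ very ample. Let $e$ be the degree of $a_X$ onto its image, and let $n>\max\{e,p\}$ be a prime. Let $a_n:X_n\to A$ be the base change of $a_X$ by multiplication by $n$. The surface $X_n$ is connected and minimal. With $K=K_{X_n}$ and $H=a_n^*L$ we have
\begin{gather*}
K^2=n^{2q}K_X^2,\qquad \chi(\sO_{X_n})=n^{2q}\chi,\\
K\cdot H=n^{2q-2}K_X\cdot L_X,\qquad H^2=n^{2q-4}L_X^2.
\end{gather*}
The Albanese morphism does not factor through Frobenius, so $\mathrm da_n\ne0$. By \cite[Thm.~2.1]{GSZ}, the pull back $C$ of a general member of $|L|$ is therefore integral.

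\emph{Step 1: descent.} Consider the subfields of index $2$ in $\sk(X_n)$ that contain $\sk(a_n(X_n))$. The separable ones correspond to involutions, so there are at most $e-1$ of them. There is at most one inseparable one. Indeed, it is generated by $\sk(X_n)^2$ and any $u\in\sk(a_n(X_n))$ with $\mathrm du\ne0$ on $X_n$. The group $A[n]$ permutes these subfields, and $n>e$, so it preserves each of them. Taking invariants, we see that each is the function field of the base change $Y_n$ of one of the surfaces $Y$ in the definition of $c(X,L)$.

\emph{Step 2: two inequalities.} Let $l=O(n^2)$ be the largest integer with $|K-lH|\ne\emptyset$. For $0\le i\le l$, let $M_i$ be the moving part of $|K-iH|$, and let $V_i$ be the restriction of $H^0(K-iH)$ to $C$. Put $d_i=M_i\cdot H$ and $r_i=\dim V_i$. Then
$$\sum r_i=h^0(K)\ge n^{2q}\chi,\qquad r_i\le K\cdot H+1=O(n^{2q-2}).$$
The $M_i$ are nef and $M_{i-1}-M_i-H$ is effective. So $M_{i-1}^2\ge(M_i+H)^2\ge M_i^2+2d_i$, and
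\begin{equation}\label{eq:X}
K^2\ge2\sum_{i=1}^ld_i.
\end{equation}
Next, $h^0(2K)$ is the sum over $j\ge0$ of the dimensions of the restrictions of $H^0(2K-jH)$ to $C$. For $j=2i$ and $j=2i-1$ this dimension is at least $\dim V_i^2$. Since $\chi(\sO_{X_n})>1$, we have $h^1(2K)=0$ by \cite[Thm.~II.1.7]{Ek88}. Hence
\begin{equation}\label{eq:M}
K^2+\chi(\sO_{X_n})\ge2\sum_{i=1}^l\dim V_i^2.
\end{equation}

\emph{Step 3: the estimate on $C$.} For $i<l$, the morphism $a_n$ factors through the rational map given by $|M_i|$. So this map has a finite degree $e_i$, and $e_0\le e_1\le\dots\le e$. The curve $C$ avoids the base points of $|M_i|$. It is reduced and is generically the full preimage of its image $C_i\subset\mathbb P^{r_i-1}$. Thus $C\to C_i$ has degree $e_i$, and $C_i$ has degree $d_i'=d_i/e_i$.

Call $i$ good if $1\le i\le l-2$ and $e_i=e_{i+1}$. All but at most $e+3$ indices are good. We claim that for good $i$
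\begin{equation}\label{eq:five}
d_i+\dim V_i^2\ge5r_i-5.
\end{equation}
Since $\sk(C_{i+1})=\sk(C_i)$, the space $V_{i+1}$ contains $s,t$ with $s/t\notin\sk(C_i)^p$. For general $u,v\in H^0(L_0)$, the space $V_i$ contains $su^p,sv^p,tu^p,tv^p$. So Lemma~\ref{lem:cast} gives
$$\dim V_i^2\ge r_i+\min\{d_i',2r_i-3\}.$$
This implies \eqref{eq:five} by the following bounds on $d_i'$.
\begin{itemize}
\item If $e_i=1$, then $d_i'\ge2r_i-2$ by \eqref{eq:clifford}, as $M_i|_C$ is special.
\item If $e_i\ge3$, we use $d_i'\ge r_i-1$.
\item If $e_i=2$, then $d_i'\ge\frac43(r_i-1)$.
\end{itemize}
To prove the last bound, note that by Step 1 the system $|M_i|$ comes from a linear system without fixed components on some $Y_n$. The curve $C'\subset Y_n$ corresponding to $C$ is integral and avoids its base points. So $C'$ carries a line bundle of degree $d_i'$ with at least $r_i$ independent sections. The hypothesis on $c(X,L)$ gives
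$$2p_a(C')-2\ge K_{Y_n}\cdot C'\ge\tfrac14K\cdot H\ge\tfrac12d_i'.$$
By \eqref{eq:clifford}, either $d_i'\ge2r_i-2$ or $d_i'\ge r_i+\frac14d_i'$. Both imply the bound.

Adding \eqref{eq:X} and \eqref{eq:M} and using \eqref{eq:five}, we obtain
$$n^{2q}(2K_X^2+\chi)\ge10n^{2q}\chi-O(n^{2q-2}).$$
Now let $n\to\infty$.
\end{proof}

\subsection{Positivity of the double cover}
In this subsection we assume $K_X^2<\frac92\chi$, that is, $\chi>2\delta(X)$. By Proposition~\ref{prop:quarter} we have $c:=c(X,L)<\frac14$. Fix a double cover $X\dashrightarrow Y$ attaining this minimum, with line bundle $\sL$. Note that $q(Y)=q$ and
\begin{equation}\label{eq:c}
c=\frac{K_Y\cdot L_Y}{2(K_Y+\sL)\cdot L_Y}.
\end{equation}

\begin{lem}\label{lem:pos}
The class $N:=\sL-K_Y$ satisfies $N\cdot L_Y>0$ and $N^2>0$. In particular $K_Y\cdot N>0$ unless $K_Y\equiv0$.
\end{lem}
\begin{proof}
The first inequality restates $c<\frac14$. Since $\delta(Y)\ge0$, formulas \eqref{eq:dchi} and \eqref{eq:ddelta} give
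$$2\chi\le K_Y^2+\sL^2+K_Y\cdot\sL=N^2+3K_Y\cdot\sL,\qquad \delta(X)\ge2K_Y\cdot\sL.$$
If $K_Y\cdot\sL\le0$, then $N^2\ge2\chi>0$. Otherwise $2\chi>4\delta(X)\ge8K_Y\cdot\sL$, so $N^2>5K_Y\cdot\sL>0$. The last claim follows from the Hodge index theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
There is nothing to prove if $K_X^2\ge\frac92\chi$, so we keep the notation above. Write $K_Y=xN+v$ and $L_Y=yN+w$, with $v,w$ orthogonal to $N$. Then $x,y\ge0$, $-v^2\le x^2N^2$ and $-w^2\le y^2N^2$. The Cauchy--Schwarz inequality on $N^\perp$ gives $v\cdot w\le xyN^2$, that is,
$$N^2(K_Y\cdot L_Y)\le2(K_Y\cdot N)(N\cdot L_Y).$$
Put $M=K_Y+\sL=N+2K_Y$. Expanding, we find
\begin{multline*}
2(K_Y\cdot\sL)(M\cdot L_Y)-M^2(K_Y\cdot L_Y)\\
=2(K_Y\cdot N)(N\cdot L_Y)-N^2(K_Y\cdot L_Y)+2K_Y^2(N\cdot L_Y)\ge0.
\end{multline*}
By \eqref{eq:c} this says $K_Y\cdot\sL\ge cM^2$. Now \eqref{eq:ddelta} and \eqref{eq:dK} give $\delta(X)\ge2cM^2+\nu\ge cK_X^2$, as required.
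\end{proof}

\begin{prop}\label{prop:low}
If $K_X^2<\frac92\chi$, then $\delta(X)\ge4(q-2)$. If equality holds, then $X$ is as in Theorem~\ref{thm:main}(i) or (ii).
\end{prop}
\begin{proof}
We go through the list in Subsection~\ref{subsec:mad}. If $Y$ is Abelian, then $q=2$, and we conclude by \eqref{eq:ddelta} and Lemma~\ref{lem:can}. If $Y$ is of general type, Lemma~\ref{lem:pos} gives
$$\delta(X)\ge2K_Y\cdot\sL>2K_Y^2\ge4(q-2).$$

Finally let $Y\to B$ be elliptic, with $g(B)=q-1$ and $K_Y\equiv kF$. Then $\sL\cdot F=N\cdot F\ge1$, so
$$\delta(X)\ge2k\,\sL\cdot F\ge4(q-2).$$
As $k>0$, equality forces $q\ge3$ and $\sL\cdot F=1$. Then the generic fibre of $Y\to B$ has a rational point. It maps non-trivially to $A$, so it is the quotient of a constant elliptic curve by a finite subgroup scheme. This subgroup is defined over $\sk$: its identity component is the kernel of a power of Frobenius, and its \'etale quotient consists of torsion points. So the generic fibre is constant, and $Y\cong B\times E$ by minimality. The fibres of $X_0\to B$ have arithmetic genus $1+\sL\cdot F=2$, and Lemma~\ref{lem:can} finishes the proof.
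\end{proof}

\section{Surfaces with large irregularity}\label{sec:large}
The aim of this section is the following.

\begin{prop}\label{prop:large}
If $q\ge96$ and $K_X^2\le36(q-2)$, then $X$ has a fibration over a curve of genus at least $q-13$.
\end{prop}

\subsection{Inseparable quotients and the cotangent bundle}
Consider the minimal surfaces $X'$ with a dominant purely inseparable map $X\dashrightarrow X'$, including $X$ itself. Each dominates a Frobenius twist of $X$. So it has maximal Albanese dimension and $q(X')=q$. A fibration of $X'$ over a curve of genus $b\ge1$ induces one of $X$ over a curve of genus at least $b$.

If some $X'$ is not of general type, it is fibred over a curve of genus $q-1$, and the proposition follows. Otherwise we may replace $X$ by an $X'$ with the smallest $K^2$. So in the rest of this section we assume:

\medskip
($\bigstar$) every such $X'$ is of general type and satisfies $K_{X'}^2\ge K_X^2$.
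\medskip

Let $H$ be an ample $\mathbb Q$-divisor with
\begin{equation}\label{eq:H}
(K_X\cdot H)^2<2K_X^2H^2.
\end{equation}
Degrees and semistability on $X$ are taken with respect to $H$. The next lemma uses quotients by foliations, as in the work of Miyaoka and Shepherd-Barron.

\begin{lem}\label{lem:sym}
A subsheaf of rank $k$ of $S^j\Omega_X$ has degree at most $\big(kj-\binom k2\big)K_X\cdot H$.
\end{lem}
\begin{proof}
We first show that a saturated subsheaf $\sF\subset\sT_X$ of rank one has degree at most $0$. Suppose not. Then $\sT_X/\sF$ has negative degree, so the $p$-th power map $\Fr^*\sF\to\sT_X/\sF$ vanishes. Thus $\sF$ is a $1$-foliation. The quotient $\pi:X\to X/\sF$ has degree $p$, and
$$\pi^*K_{X/\sF}=K_X-(p-1)c_1(\sF)$$
by \cite[Cor.~3.4]{Ek87}. Let $X'$ be the minimal model of $X/\sF$, and let $Q$ be the pull back of $K_{X'}$ to a blow-up of $X$. Then $0\le Q\cdot H\le\pi^*K_{X/\sF}\cdot H<K_X\cdot H$. The Hodge index theorem and \eqref{eq:H} give $pK_{X'}^2=Q^2<2K_X^2$. This contradicts ($\bigstar$).

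If $\Omega_X$ is strongly semistable, then $S^j\Omega_X$ is semistable \cite{RR}. The degree in question is then at most $\frac12kjK_X\cdot H$, which suffices because $k\le j+1$.

Otherwise let $e\ge0$ be minimal with $\Fr^{e*}\Omega_X$ unstable. Outside a finite set it has a line subbundle $L_1$ and a quotient line bundle $L_2$, of degrees $p^e\mu_1>p^e\mu_2$. Here $\mu_1+\mu_2=K_X\cdot H$. We claim that $\mu_2\ge0$. For $e=0$ this was shown above. For $e>0$, Cartier descent gives a non-zero map $L_1\to L_2\otimes\Omega_X$. As $\Omega_X$ is then semistable, $p^e(\mu_1-\mu_2)\le\frac12K_X\cdot H$, and the claim follows.

In codimension one, $\Fr^{e*}S^j\Omega_X$ is filtered by the line bundles $L_1^{j-i}\otimes L_2^i$. So the degree in question is at most
$$\sum_{i=0}^{k-1}\big((j-i)\mu_1+i\mu_2\big)=\Big(kj-\binom k2\Big)\mu_1+\binom k2\mu_2.$$
We conclude by $\mu_2\ge0$ and $\binom k2\le kj-\binom k2$.
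\end{proof}

\subsection{Seshadri constants}
Let $E_x$ be the exceptional curve of the blow-up of $X$ at $x$.

\begin{lem}\label{lem:sesh}
If $x$ is very general, $\epsilon>0$ and $H-\epsilon E_x$ is nef, then
$$3(q-2)\epsilon\le2K_X\cdot H.$$
\end{lem}
\begin{proof}
We compare the degree of a Picard bundle with the degrees of the pieces of its jet filtration. By homogeneity we may take $H$ very ample. Put $h=H^2$. By continuity we may assume $\epsilon^2<h$.

\emph{Step 1: the bundle.} Let $C\in|H|$ be smooth, with Jacobian $J$, and normalise $a_X$ at a point of $C$. As $C$ is ample, $\iota:J\to A$ is surjective. Hence $\lambda:=\iota\hat\iota:\hat A\to A$ is a polarization. Let $P$ be the $\mathbb Q$-divisor class on $X\times X$ obtained by pulling back the Poincar\'e bundle along $\lambda^{-1}a_X\times a_X$, after clearing denominators.

The $\ell$-adic class of $P$ lies in $H^1\otimes H^1$. Its restriction to $C\times C$ corresponds to $\hat\iota\lambda^{-1}\iota\in\mathrm{End}(J)_{\mathbb Q}$. This is a Rosati-symmetric idempotent with trace $2q$ on $H^1(C)$. After changing the sign of $P$ if necessary, the Lefschetz trace formula gives
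$$(P|_{C\times C})^2=-2q,\qquad P\cdot\Delta_C=-2q,$$
where $\Delta_C$ is the diagonal of $C\times C$.

Put $D=\mathrm{pr}_2^*H+\frac h2P$. On $C\times X$ we have $P^3=0$ and $P\cdot(\mathrm{pr}_2^*H)^2=0$ by the K\"unneth formula. Therefore
$$(D|_{C\times X})^3=-\tfrac32qh^2,\qquad D\cdot\Delta_C=(1-q)h.$$
Let $n$ be large and divisible. Then $nD$ is a line bundle, and its restriction to $\{x\}\times X$ is $nH+\eta$ for some $\eta\in\Pic^0(X)$. By Serre vanishing and Riemann--Roch, $\sE:=\mathrm{pr}_{1*}\sO(nD)$ is a vector bundle with
$$\mathrm{rk}\,\sE=\tfrac12hn^2+O(n),\qquad\deg\sE=\deg\sE|_C=-\tfrac14qh^2n^3+O(n^2).$$

Filter $\sE$ by the sheaves $\mathrm{pr}_{1*}(\sI_\Delta^j(nD))$, where $\Delta$ is the diagonal of $X\times X$. The $j$-th graded piece is a subsheaf of $S^j\Omega_X\otimes\sO(nD)|_\Delta$. Call its rank $k_j$. Summing the bounds of Lemma~\ref{lem:sym}, we get
$$\deg\sE\le n(1-q)h\,\mathrm{rk}\,\sE+(K_X\cdot H)\sum_j\Big(jk_j-\binom{k_j}2\Big).$$
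Hence
\begin{equation}\label{eq:jets}
\tfrac14(q-2)h^2n^3\le(K_X\cdot H)\sum_j\big(jk_j-\tfrac12k_j^2\big)+O(n^2).
\end{equation}

\emph{Step 2: the orders of vanishing.} Put $T=h/\epsilon>\epsilon$. Let $\kappa$ be the piecewise linear function on $[0,T]$ whose graph has vertices $(0,0)$, $(\epsilon,\epsilon)$ and $(T,0)$.

For $t\le\epsilon$ we have $\vol(H-tE_x)=h-t^2$. For $\epsilon\le t\le T$, the Hodge index theorem with the nef class $H-\epsilon E_x$ gives $\vol(H-tE_x)\le(h-t\epsilon)^2/(h-\epsilon^2)$. In both ranges the right hand side equals $2\int_t^T\kappa$. For $t>T$ the class $H-tE_x$ is not pseudo-effective.

Since $x$ is very general, it follows that $k_j=0$ for $j>nT$, and that
$$\sum_{j\ge nt}k_j=h^0(nH+\eta-\lceil nt\rceil E_x)\le n^2\int_t^T\kappa+o(n^2).$$
The dependence of $\eta$ on $n$ is harmless, because there is a fixed divisor $H_0$ such that $H_0-\eta$ is effective for all $\eta$.

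The function $\varphi(t)=t-\kappa(t)$ is non-decreasing and vanishes at $0$. Multiply the last inequality by $\varphi'(t)$ and integrate over $[0,T]$. By dominated convergence,
$$\sum_j\varphi(j/n)k_j\le n^2\int_0^T\varphi\kappa+o(n^2).$$
Moreover $(k_j-n\kappa(j/n))^2\ge0$ gives
$$jk_j-\tfrac12k_j^2\le n\varphi(j/n)k_j+\tfrac12n^2\kappa(j/n)^2.$$
Therefore
$$\limsup_n\frac1{n^3}\sum_j\big(jk_j-\tfrac12k_j^2\big)\le\int_0^T\big(t\kappa-\tfrac12\kappa^2\big)\,\mathrm dt=\frac{h(T+\epsilon)}6-\frac{h\epsilon}6=\frac{h^2}{6\epsilon}.$$
Together with \eqref{eq:jets} this proves the lemma.
\end{proof}

Over $\mathbb C$, small Seshadri constants at general points are known to come from fibrations \cite{Na}. Here we use the genus of the curves involved instead of differentiating a family.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Put $\epsilon_0=2K_X^2/(3(q-2))$. Then $\epsilon_0\le24$ and $\epsilon_0^2/K_X^2\le16/(q-2)\le16/94$. Since $\frac{625}4\cdot\frac{94}{78}<190$, we can choose $\epsilon$ with $\epsilon_0<\epsilon<25$, $\epsilon^2<K_X^2$ and
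$$\frac{(\epsilon+1)^2}{4(1-\epsilon^2/K_X^2)}<190\le2q-2.$$
Fix an ample divisor $H_0$. Apply Lemma~\ref{lem:sesh} to $H=K_X+\frac1iH_0$, which satisfies \eqref{eq:H} for $i\gg0$, and let $i\to\infty$. It shows that $K_X-\epsilon E_x$ is not nef for very general $x$.

So there is an integral curve $G$, of multiplicity $m\ge1$ at $x$, with $K_X\cdot G<\epsilon m$. By adjunction and the Hodge index theorem, its geometric genus $\gamma$ satisfies
\begin{align*}
2\gamma-2&\le K_X\cdot G+G^2-m(m-1)\\
&\le(\epsilon+1)m-(1-\epsilon^2/K_X^2)m^2<2q-2.
\end{align*}
Hence $G$ does not generate $A$. By Lemma~\ref{lem:gen}, $m=1$ and $G$ is a fibre of a fibration $X\to B$. As $K_X\cdot G<25$, the fibre genus is at most $13$. Now \eqref{eq:qb} gives $g(B)\ge q-13$.
\end{proof}

\section{Surfaces on and below the second Severi line}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\delta(X)\le4(q-2)$. We show that $X$ is one of the stated products, or that $\delta(X)=4(q-2)$ and $X$ is as in (i) or (ii).

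Case (a) is Proposition~\ref{prop:low}. In case (b) the base has genus $b\ge2$, and $6(b-1)\ge4q-6>4(q-2)$. So the fibre genus is $2$ by Theorem~\ref{thm:pencil}, and Proposition~\ref{prop:g2} applies.

If (a) fails, then $K_X^2\le9\delta(X)\le36(q-2)$. Hence (d) implies (c), as $3348=36\cdot93$. In turn, (c) implies (b) by Proposition~\ref{prop:large}.

Conversely, Lemma~\ref{lem:can} gives $\delta(X)=4(q-2)$ in case (ii). In case (i) it gives $\delta(X)=0$, and then $q=2$ by Proposition~\ref{prop:low}. Finally, the products have $K_X^2=8(q-3)$ and $\chi=q-3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first statement is immediate. Suppose that the second fails for surfaces $X_i$ in characteristics $p_i\to\infty$. By Theorem~\ref{thm:main} they satisfy $\frac92\chi\le K^2\le3348$, so we may assume that $K^2$ and $\chi$ do not depend on $i$.

By \cite{Ek88}, the system $|5K|$ embeds their canonical models in one projective space with one Hilbert polynomial. They thus give points of a Hilbert scheme of finite type over $\mathbb Z$. Some irreducible component $T$ of the closure of these points dominates $\mathrm{Spec}\,\mathbb Z$, and those of our points that lie on $T$ are dense in it. So the geometric generic fibre of the universal family over $T$ is an integral surface of characteristic zero.

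Spread out a smooth minimal model $S$ of this surface, over a scheme generically finite and dominant over $T$. We obtain a smooth projective family with geometric fibres birational to $X_i$ over a dense set of points. It follows that $S$ is not ruled, so $K_S$ is semiample. After shrinking the base, these fibres are minimal, hence isomorphic to the $X_i$.

The numbers $K^2$, $\chi$ and $b_1=2q$ are constant in the family. So $S$ is of general type. It has maximal Albanese dimension, since a fibration over a curve of genus $q$ would spread out to some $X_i$, contrary to \eqref{eq:qb}. By Theorem~\ref{thm:known}(1), $S$ is one of the listed products or symmetric squares. This structure also spreads out to some $X_i$, a contradiction.
\end{proof}

\section{Examples of surfaces on the second Severi line}\label{sec:ex}
The following construction is standard for $p\ne2$ (cf. \cite{Ma,Co}). Let $Y=B\times E$, where $g(B)=b\ge2$ and $(E,o)$ is an elliptic curve. Take $e\in E$ with $e\ne-e$. Take two disjoint, reduced, linearly equivalent divisors $Z,Z'$ on $B$ of degree $m>7(b-1)$. Put
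$$D_1=Z\times E+B\times\{o\},\qquad D_2=(Z+Z')\times E+B\times\{e,-e\}.$$
Let $\sL=\sO_Y(D_1)$, and let $s_i\in H^0(\sL^i)$ define $D_i$. Let $X_0\to Y$ be the double cover given by $z^2=s_2$ if $p\ne2$, and by $z^2+s_1z=s_2$ if $p=2$.

The surface $X_0$ has at worst rational double points. For $p\ne2$ this holds because $D_2$ is nodal. For $p=2$ it follows from \cite[Prop.~7.2]{GSZ}, since each singular point of $D_1$ is a smooth point of $D_2$. As $K_Y+\sL$ is ample, $X_0$ is the canonical model of a minimal surface $X$ with
$$K_X^2=4(m+2b-2),\qquad\chi=m+b-1,\qquad\delta(X)=4(b-1).$$
We have $K_X^2<\frac92\chi$ and $q\ge b+1$. So Theorem~\ref{thm:main} gives $q=b+1$. Thus \eqref{eq:main} is sharp for every $p$ and every $q\ge3$.

By Proposition~\ref{prop:quarter}, $a_X$ is not birational onto its image. So $X\to Y$ is the only double cover through which it factors. Take for $L$ a very ample multiple of the pull back of a product polarization under the isogeny $A\to\mathrm{Jac}(B)\times E$. If $L_Y$ has degree $x$ on $B$ and degree $y$ on $E$, then
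$$c(X,L)=\frac{(b-1)y}{(m+2b-2)y+x}\longrightarrow c_0:=\frac{b-1}{m+2b-2}\qquad\text{as } y/x\to\infty.$$
On the other hand $K_X^2=4\chi/(1-c_0)$. Every rational number in $(0,\frac19)$ occurs as $c_0$. Hence the function $4/(1-c)$ in Theorem~\ref{thm:refined} is the best possible continuous bound on $[0,\frac19]$, in every characteristic $p>0$.

\end{document}
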